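\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title{Chern numbers of rank three matroids and representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are matroids of rank three whose Chern numbers are not those of any representable matroid. This answers a question of Mannino. We also locate the threshold for this phenomenon: it lies where $3c_2-c_1^2$ has size $c_2^{2/3+o(1)}$. Moreover, we determine all pairs of Chern numbers of rank three matroids outside a thin strip along the line $c_1^2=3c_2$.
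\end{abstract}

\maketitle

\section{Introduction}

A simple matroid of rank three has two Chern numbers $c_1^2$ and $c_2$. They were defined by Mannino \cite{Ma} as tropical intersection numbers of the Chern--Schwartz--MacPherson cycles of \cite{LRS}. For the matroid of a line arrangement they are the logarithmic Chern numbers of the complement, whose ratios were studied by Eterovi\'c, Figueroa and Urz\'ua \cite{EFU}. Every matroid satisfies the Bogomolov--Miyaoka--Yau inequality $c_1^2\le 3c_2$. In the introduction of \cite{Ma}, Mannino asks two questions. Which pairs of integers occur as $(c_1^2,c_2)$? And is every such pair attained by a matroid that is representable over some field?

In this article we answer the second question, and we answer the first one outside a thin strip. The results are best expressed in the coordinates
\[
 \delta=3c_2-c_1^2,\qquad \sigma=c_1^2-2c_2 .
\]
For $\sigma\le 0$ we list the pairs that occur (theorem \ref{negative}). For $\sigma>0$, every pair with $\delta\ge C\sigma^{61/120}$ occurs, where $C$ is an absolute constant (theorem \ref{existence}). For $\sigma\ge(\delta+1)^3$, the pairs that occur are given by a formula in terms of the orders of finite projective planes (theorem \ref{nearline}). We do not decide all pairs in the strip between the last two regions.

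The answer to the second question is negative. An explicit infinite family of counterexamples, starting with $(c_1^2,c_2)=(42,15)$, is given in theorem \ref{explicit}. Our main result, theorem \ref{main}, describes the typical pair with $\delta$ of size $\sigma^\theta$:
\begin{itemize}
\item for $\theta<1/3$, it does not come from a matroid;
\item for $7/20<\theta<2/3$, it comes from a matroid, but not from a representable one;
\item for $\theta>2/3$, it comes from a representable matroid.
\end{itemize}

The closest earlier work concerns the possible numbers of lines on a given number of points. This was studied by Erd\H{o}s, Fowler, S\'os and Wilson \cite{EFSW} for abstract linear spaces, and by Salamon and Erd\H{o}s \cite{SE} in the real plane. The idea of breaking up a line of a finite plane is taken from the former paper. Here we have to prescribe the number of incidences as well. Very close to the line $c_1^2=3c_2$ we rely on Totten's classification \cite{To}. Embedding theorems of this kind (cf.\ \cite{Me}) treat $n$ points with $n+O(\sqrt n)$ lines, which is not enough to reach the exponent $2/3$. For configurations over a field we therefore prove a version that allows $(1+c)n$ lines (theorem \ref{stability}).

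Section 2 collects the basic formulas. In section 3 we add points to lines and settle the case $\sigma\le0$. Section 4 contains the constructions for $\sigma>0$. In section 5 we draw the consequences of Totten's theorem, and in section 6 we study point sets with few lines over arbitrary fields. The threshold is established in section 7.

\begin{convention}
All matroids are simple and of rank three. Their flats of rank one resp.\ two are called points resp.\ lines. ``Representable'' means representable over some field, which we may take to be infinite. ``Large'' means larger than a suitable constant, which is absolute unless parameters have been fixed.
\end{convention}

\section{Preliminaries}

Let $M$ be a matroid with $n=n(M)$ points and $l=l(M)$ lines. We write $k_L$ for the number of points of a line $L$. Any two points span exactly one line, so
\begin{equation}\label{pairs}
 \sum_L k_L(k_L-1)=n(n-1).
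\end{equation}
By \cite[proposition 3.1]{Ma}, the Chern numbers of $M$ are
\[
 c_1^2=9-5n+\sum_L(3k_L-4),\qquad c_2=3-2n+\sum_L(k_L-1).
\]
The reader may take these formulas as the definition.

\begin{definition}
The \emph{defect} and the \emph{signature} of $M$ are
\[
 \delta(M)=3c_2-c_1^2=l-n,\qquad \sigma(M)=c_1^2-2c_2=3-n+\sum_L(k_L-2).
\]
A pair $(\delta,\sigma)\in\Z^2$ is a \emph{type} if it equals $(\delta(M),\sigma(M))$ for some matroid $M$. It is a \emph{representable type} if $M$ can be chosen representable.
\end{definition}

As $c_2=\delta+\sigma$ and $c_1^2=2\delta+3\sigma$, this is just a unimodular change of coordinates. From \eqref{pairs} we get
\begin{equation}\label{squares}
 2\delta+3\sigma=(n-3)^2-\sum_L(k_L-2)^2 .
\end{equation}
Equation \eqref{pairs} and the Cauchy--Schwarz inequality also give $\sum_L(k_L-1)\le n\sqrt l$. Since $\sigma=3-n-l+\sum_L(k_L-1)$ and $l\ge3$, we conclude
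\begin{equation}\label{upper}
 \sigma\le n(\sqrt l-1).
\end{equation}

A \emph{near-pencil} is a matroid with all but one of its points on a line. It has type $(0,0)$. The theorem of de Bruijn and Erd\H{o}s \cite{BE} states that $\delta(M)\ge0$, with equality exactly for near-pencils and projective planes. For subsets of projective planes we have the following formulas.

\begin{lemma}\label{plane}
Let $M$ be obtained from a projective plane of order $q$ by deleting $s$ points. Let $t_i$ be the number of lines of the plane which contain exactly $i$ points of $M$. Then
\[
 \delta(M)=s-t_0-t_1,\qquad \sigma(M)=(q-1)^2(q+1)-qs+2t_0+t_1 .
\]
\end{lemma}

\begin{proof}
Put $v=q^2+q+1$. Then $n=v-s$ and $l=v-t_0-t_1$. The sum of $k_L-2$ over all lines of the plane is $(q+1)n-2v$, and the lines which are not lines of $M$ contribute $-2t_0-t_1$ to it. Hence $\sigma=3+qn-2v+2t_0+t_1$. It remains to note that $3+(q-2)v=(q-1)^2(q+1)$.
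\end{proof}

Finally, let us say what we mean by a typical pair.

\begin{definition}
For $\theta>0$ and $X\ge1$ we set
\[
 B_\theta(X)=\{(\delta,\sigma)\in\Z^2 : X^\theta<\delta\le2X^\theta,\ X<\sigma\le2X\}.
\]
A property holds for \emph{almost every} (resp.\ \emph{almost no}) \emph{pair of exponent $\theta$} if the proportion of pairs in $B_\theta(X)$ which have it tends to $1$ (resp.\ $0$) as $X\to\infty$.
\end{definition}

\section{Adding points to lines}

Let $L$ be a line of $M$. To \emph{add a point to $L$} means to put a new point on $L$ and to join it to each point outside $L$ by a two-point line. This creates $n-k_L\ge1$ lines and does not change the signature. It preserves representability over an infinite field, because we can choose a point of $L$ which lies on no other line of the configuration.

We will add points in batches. A \emph{batch of shape $(a,u)$} consists of $u$ points which are added, one after the other, to a line having $a+2$ points at the beginning of the batch. After any non-empty batch there is a two-point line.

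\begin{lemma}\label{batches}
Let $M'$ be obtained from $M$ by batches of shapes $(a_i,u_i)$, and let $j=\sum_i u_i$. Then $n(M')=n+j$, $\sigma(M')=\sigma(M)$ and
\[
 l(M')=l+j(n-2)+\binom j2-\sum_i\left(a_iu_i+\binom{u_i}2\right).
\]
\end{lemma}

\begin{proof}
Suppose that $g$ points have been added so far, $h$ of them in the current batch of shape $(a,u)$. Then the next point creates $(n+g)-(a+2+h)$ lines. Summing over all points gives the formula.
\end{proof}

This already suffices for non-positive signature.

\begin{theorem}\label{negative}
A pair $(\delta,\sigma)$ with $\sigma\le0$ is a type if and only if there are positive integers $a_1,\ldots,a_s$, with $s\ge0$, such that
\[
 2\delta+3\sigma=(a_1+\ldots+a_s-\sigma)^2-(a_1^2+\ldots+a_s^2).
\]
Each such type is attained by a matroid representable over $\Q$.
\end{theorem}

\begin{proof}
Given $M$, let the $a_i$ be the non-zero numbers $k_L-2$. Then $n-3=\sum a_i-\sigma$, and the equation is \eqref{squares}. Conversely, take $3-\sigma$ points in general position in $\PP^2(\Q)$ and add batches of shapes $(0,a_1),\ldots,(0,a_s)$. The result has signature $\sigma$, and its lines with more than two points have sizes $a_i+2$. By \eqref{squares} its defect is $\delta$.
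\end{proof}

The same operation produces all sufficiently large defects for a given signature.

\begin{lemma}\label{large}
There is a constant $C_1$ with the following property. Let $M$ be a matroid with a two-point line, and let $m\ge l+C_1n^{3/2}$ be an integer. Then adding points to lines of $M$ yields
\begin{enumerate}
\item a matroid with exactly $m$ lines and at most $n+2\sqrt m$ points,
\item a matroid with defect $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j_0=\lceil10\sqrt n\rceil+72$ and $f(j)=l+j(n-2)+\binom j2$. We choose $C_1$ such that $f(j_0)\le l+C_1n^{3/2}$.

Let $j\ge j_0$ and $0\le r\le n+j$. By Gauss's theorem on triangular numbers we can write $r=\binom{u_1}2+\binom{u_2}2+\binom{u_3}2$ with $1\le u_i\le1+\sqrt{2r}$. We have
\[
 u_1+u_2+u_3\le3+3\sqrt{2n}+3\sqrt{2j}\le 0.07j+0.43j+0.5j=j .
\]
So we can add three batches of shapes $(0,u_i)$, followed by $j-\sum u_i$ batches of shape $(0,1)$. By lemma \ref{batches} we obtain $n+j$ points and $f(j)-r$ lines.

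For (1), take the least $j\ge j_0$ with $f(j)\ge m$ and set $r=f(j)-m$. Then $r\le n+j$, as $f(j)-f(j-1)=n+j-3$. Moreover $\binom{j-1}2\le m$ and $j\ge72$, which gives $j\le2\sqrt m$. For (2), argue in the same way with the function $f(j)-n-j$, whose increments are $n+j-4$.
\end{proof}

\section{Configurations in finite affine planes}

We now need matroids with prescribed positive signature and few lines. Let $p$ be a prime. The \emph{columns} of a subset of $\F_p^2$ are its intersections with the $p$ vertical lines. Consider a subset with $n$ points and column sizes $k_1,\ldots,k_p$, at least two of which are equal to $p$. Then each of the $p^2$ non-vertical lines contains at least two of the points, and these lines account for $pn$ incidences. Therefore
\begin{equation}\label{columns}
 l=p^2+\#\{i:k_i\ge2\},\qquad \sigma=3+pn-2p^2-\sum_i\min\{k_i,2\}.
\end{equation}

The lines of special sizes in the next lemma will be needed in section 7.

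\begin{lemma}\label{seed}
Let $p$ be a large prime and define $e$ by $2^{e-1}\le p-2<2^e$. For each integer $\sigma$ with $10p^2\le\sigma\le p^3/4$ there is a representable matroid of signature $\sigma$ with
\[
 \frac\sigma p+2p\le n\le\frac\sigma p+2p+2,\qquad p^2\le l\le p^2+p,
\]
which has $e+2$ distinct lines of sizes $2$, $\;2+2^0,\ldots,2+2^{e-1}$ and $2+2^{e-2}$.
\end{lemma}

\begin{proof}
Choose $w\equiv3-\sigma \pmod p$ with $p\le w<2p$, and set $n=(\sigma-3+w)/p+2p$. We use $\lfloor w/2\rfloor$ columns with at least two points, and one column with a single point if $w$ is odd. The other columns stay empty. By \eqref{columns} it suffices to distribute exactly $n$ points in this way, with two full columns and with columns of the required sizes.

These $e+4$ prescribed columns contain at most $5p$ points. At least $p/3$ of the $\lfloor w/2\rfloor$ columns remain, and each of them may have any size from $2$ to $p$. So every total between $8p$ and $p^2/3$ can be reached. Our $n$ lies between $12p$ and $p^2/4+2p+2$.
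\end{proof}

\begin{proposition}\label{sixsevenths}
There is a constant $C_2$ such that the following holds for all integers $\sigma\ge1$ and $m\ge C_2\sigma^{6/7}$.
\begin{enumerate}
\item There is a matroid of signature $\sigma$ with exactly $m$ lines and at most $C_2\sigma^{4/7}+2\sqrt m$ points.
\item The pair $(m,\sigma)$ is a representable type.
\end{enumerate}
\end{proposition}

\begin{proof}
By lemma \ref{large} it is enough to find a representable matroid of signature $\sigma$ with a two-point line, $n=O(\sigma^{4/7})$ and $l=O(\sigma^{6/7})$. For large $\sigma$ we apply lemma \ref{seed} to a prime between $\sigma^{3/7}$ and $2\sigma^{3/7}$. Adding a point in general position lowers the signature by one, and this takes care of the finitely many remaining values.
\end{proof}

To reach smaller defects we give up representability. Let $L$ be a line of $M$ and let $N$ be a matroid with ground set $L$. Replacing $L$ by the lines of $N$ gives a matroid $M'$ on the points of $M$. Directly from the definitions we get
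\begin{equation}\label{replace}
 \delta(M')=\delta(M)+l(N)-1,\qquad \sigma(M')=\sigma(M)+\sigma(N)-1 .
\end{equation}
By the previous proposition we can choose $l(N)$ and $\sigma(N)$ independently.

\begin{proposition}\label{window}
Let $p$ be a large prime and let $\delta,\sigma$ be integers with
\[
 10p^2\le\sigma\le p^3-3p^2,\qquad 0\le\delta-\Bigl(p^2-\frac\sigma p\Bigr)\le\frac{p^2}{10}.
\]
Then $(\delta,\sigma)$ is a type.
\end{proposition}

\begin{proof}
Choose $\tau\equiv\sigma-2\pmod p$ with $1\le\tau\le p$, and set
\[
 n=\frac{\sigma-2-\tau}p+2p+2,\qquad m=\delta+n-p^2-p+1 .
\]
Then $\sigma/p+2p\le n\le\sigma/p+2p+2$. It follows that $12p\le n\le p^2-p+2$ and $p<m\le p^2/10+p+3$. As $p$ is large, proposition \ref{sixsevenths} provides a matroid $N$ of signature $\tau$ with $m$ lines and at most $p$ points.

We choose a subset $M$ of $\F_p^2$ with two full columns, one column of size $n(N)$, and $p-3$ columns of sizes between $2$ and $p$. Every total from $5p$ to $p^2-p+3$ is possible, so we can arrange that $M$ has $n$ points. By \eqref{columns},
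\[
 \delta(M)=p^2+p-n=\delta-m+1,\qquad \sigma(M)=3+pn-2p^2-2p=\sigma-\tau+1 .
\]
Now we replace the column of size $n(N)$ by $N$ and use \eqref{replace}.
\end{proof}

The ranges belonging to consecutive primes overlap, so only the first admissible prime matters.

\begin{corollary}\label{firstprime}
Let $\sigma$ be a large integer and let $p$ be the least prime with $p\ge\sigma^{1/3}+2$. Then $(\delta,\sigma)$ is a type for every integer $\delta\ge3p(p-\sigma^{1/3})$.
\end{corollary}

\begin{proof}
By proposition \ref{sixsevenths} we can assume $\delta<C_2\sigma^{6/7}$. The function $f(x)=x^2-\sigma/x$ vanishes at $\sigma^{1/3}$ and satisfies $0<f'(x)\le3x$ for $x\ge\sigma^{1/3}$. In particular $f(p)\le\delta$. Let $p'\ge p$ be the largest prime with $f(p')\le\delta$. Then
\[
 \sigma\le(p'-2)^3\le p'^3-3p'^2\quad\text{and}\quad p'^2\le\delta+\sigma^{2/3}\le\sigma/10 .
\]
The next prime $p''$ is at most $1.01p'$ by the prime number theorem. Hence
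\[
 \delta-f(p')<f(p'')-f(p')\le p'^2/10,
\]
and proposition \ref{window} applies to $p'$.
\end{proof}

We use two results on primes in short intervals. By Baker, Harman and Pintz \cite{BHP}, the interval $[x-x^{21/40},x]$ contains a prime for all large $x$. By Jia \cite{Ji}, for each $\varepsilon>0$ the interval $[k,k+k^{1/20+\varepsilon}]$ contains a prime for all but $o(x)$ of the positive integers $k\le x$.

\begin{theorem}\label{existence}
There is a constant $C$ such that every pair of integers with $\sigma\ge1$ and $\delta\ge C\sigma^{61/120}$ is a type. Moreover, for $\theta>7/20$ almost every pair of exponent $\theta$ is a type.
\end{theorem}

\begin{proof}
Let $p$ be as in corollary \ref{firstprime}. By \cite{BHP} we have $p-\sigma^{1/3}=O(\sigma^{7/40})$, and $1/3+7/40=61/120$. This proves the first statement for large $\sigma$. The other values of $\sigma$ are covered by proposition \ref{sixsevenths} after enlarging $C$.

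For $X<\sigma\le2X$, each value of $k=\lceil\sigma^{1/3}\rceil+2$ is taken $O(X^{2/3})$ times. So by \cite{Ji} all but $o(X)$ of these $\sigma$ satisfy $3p(p-\sigma^{1/3})=O(X^{7/20+\varepsilon})$. Choosing $\varepsilon<\theta-7/20$ gives the second statement.
\end{proof}

\section{Matroids with small defect}

For very small defect the geography is governed by projective planes. Let us recall the relevant classification, in a form which groups some of its cases together.

\begin{theorem}[Totten \cite{To}]\label{totten}
A matroid with $\delta^2\le n$ is one of the following:
\begin{enumerate}
\item[(a)] a near-pencil;
\item[(b)] Lin's cross, the six-point matroid which is the union of a four-point line and a three-point line;
\item[(c)] a projective plane of order $q$ with at most $q+1$ points deleted;
\item[(d)] an affine plane of order $q$, together with points at infinity for at least three parallel classes, where the points at infinity form a near-pencil or a projective plane.
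\end{enumerate}
\end{theorem}

The signature is zero in cases (a) and (b), and the defect is $q$ in case (d). In case (c) with $q\ge3$ we have
\begin{equation}\label{oneline}
 t_0+t_1\le1
\end{equation}
in the notation of lemma \ref{plane}, since losing two lines requires the deletion of at least $2q-1>q+1$ points.

\begin{theorem}\label{nearline}
Let $\delta\ge0$ and $\sigma\ge(\delta+1)^3$ be integers. Then $(\delta,\sigma)$ is a type if and only if
\[
 \sigma=(q-1)^2(q+1)-q\delta
\]
for the order $q$ of some finite projective plane.
\end{theorem}

\begin{proof}
If the equation holds, then $\sigma<q^3$ and hence $\delta<q-1$. Deleting $\delta$ points from the plane then destroys no line, and lemma \ref{plane} gives the required type.

Conversely, let $M$ have type $(\delta,\sigma)$. For $\delta=0$ the claim follows from \cite{BE}, so we assume $\delta\ge1$ and thus $\sigma\ge8$. If $n<\delta^2$, then \eqref{upper} would give $\sigma<\delta^3$. So theorem \ref{totten} applies. In case (d) we have $n\le q^2+q+1$ and $l\le(q+1)^2$, hence $\sigma<(q+1)^3=(\delta+1)^3$ by \eqref{upper}. Therefore we are in case (c). Subsets of the plane of order two have signature at most $7$, so $q\ge3$. If $t_0+t_1=1$, then $s\ge q$ and $\delta\ge q-1$, whereas $\sigma<q^3$ by lemma \ref{plane}. This is excluded by our assumption. By \eqref{oneline} we get $t_0=t_1=0$, and lemma \ref{plane} yields the equation.
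\end{proof}

Our explicit counterexamples come from case (d).

\begin{lemma}\label{inflated}
For $q\ge3$, the matroids in case (d) of theorem \ref{totten} are not representable.
\end{lemma}

\begin{proof}
Suppose that such a matroid is represented in $\PP^2(K)$. We take three non-collinear points at infinity as the vertices of the coordinate triangle. The points of the affine plane avoid the sides of this triangle, so they have coordinates $(x,y)\in(K^*)^2$. Three of the parallel classes are the level sets of $x$, $y$ and $x/y$. Thus the affine plane is a product $A\times B$ with $|A|=|B|=|AB^{-1}|=q$.

After scaling we have $1\in A\cap B$, and then $AB^{-1}=A$. So $A$ is a union of cosets of the group generated by $B$. Comparing sizes, we see that $A=B$ is a group of order $q$. It consists of the roots of $x^q-1$, and as these are distinct we have $q\neq0$ in $K$.

Since $q\ge3$, there is a fourth parallel class. A line in it has an equation $y=\alpha x+\beta$ with $\alpha\beta\ne0$, and it contains a point of $A\times B$ above each $x\in A$. Therefore $(\alpha x+\beta)^q-1=\alpha^q(x^q-1)$ as polynomials. The linear terms give $q\alpha\beta^{q-1}=0$, a contradiction.
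\end{proof}

\begin{theorem}\label{explicit}
For each prime power $q\ge3$, the numbers
\[
 c_1^2=3q^3-6q^2+5q,\qquad c_2=q^3-2q^2+2q
\]
are the Chern numbers of a matroid, but not of a representable one.
\end{theorem}

\begin{proof}
The pair in question is $(\delta,\sigma)=(q,\,q^3-2q^2+q)$. An affine plane of order $q$ has type $(q,\,q^3-2q^2-2q+3)$. Adding a triangle at infinity keeps the defect and raises the signature by $3(q-1)$. So our pair is a type.

Let $M$ be any matroid of this type. It has $n\ge4$ points, as $\delta>0$. Expanding $\sum_L(k_L-q)^2\ge0$ with the help of \eqref{pairs} gives $(2q-1)\sum_Lk_L\le n(n-1)+q^2(n+q)$, and so
\[
 \sigma\le3-3n-2q+\frac{n(n-1)+q^2(n+q)}{2q-1}.
\]
The right hand side increases for $n\ge4$, and at $n=q^2$ it equals $q^3-2q^2-2q+3<\sigma$. Hence $n>q^2$ and theorem \ref{totten} applies.

Assume that $M$ is as in case (c), for a plane of order $r$. From $n>q^2$ we get $r\ge q$, and \eqref{oneline} gives $s\in\{q,q+1\}$. We apply lemma \ref{plane}. If $r=q$, then $\sigma\le q^3-2q^2-q+3$, which is too small. If $r\ge q+1$, then
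\[
 \sigma\ge r^3-2r^2-r+1\ge q^3+q^2-2q-1,
\]
which is too large. So $M$ is as in case (d), and lemma \ref{inflated} finishes the proof.
\end{proof}

\section{Point sets spanning few lines}

Over a field, the structure found in the previous section persists for much larger defects. By a \emph{subplane of order $q$} of $\PP^2(K)$ we mean the image of $\PP^2(F)$ under a projective transformation, where $F\subseteq K$ is a subfield with $q$ elements. As in the work of Bourgain, Katz and Tao \cite{BKT}, we pass from a point set to a grid and from the grid to its additive and multiplicative structure. Our grid is almost full, so the following well-known observation of Freiman \cite{Fr} is all that we need.

\begin{lemma}\label{freiman}
Let $B$ be a finite subset of an abelian group with $|B-B|<\frac32|B|$. Then $B-B$ is a subgroup.
\end{lemma}

\begin{proof}
For $b,b'\in B$, the subsets $B-b$ and $B-b'$ of $B-B$ have more than $|B|/2$ common elements. So for each $h\in B-B$, more than half of the $x\in B$ satisfy $x+h\in B$. Given $h,h'\in B-B$, we thus find $x$ with $x+h,\,x+h'\in B$. Hence $h-h'\in B-B$.
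\end{proof}

\begin{theorem}\label{stability}
Let $c=10^{-5}$, let $K$ be any field and let $n$ be large. Let $M\subseteq\PP^2(K)$ be a set of $n$ points, no $n-1$ of them collinear, which spans at most $(1+c)n$ lines. Then $M$ is contained in a subplane of order $q$, where $0.96\sqrt n\le q\le1.04\sqrt n$.
\end{theorem}

\begin{proof}
We put $N=\sqrt n$ and $\varepsilon=10c$.

We first bound the size $k$ of a line $L$, following Stanton and Kalbfleisch \cite{SK}. For the lines $L'$ which meet $L$ in exactly one point of $M$ we have
\[
 \sum(k_{L'}-1)=k(n-k),\qquad \sum(k_{L'}-1)(k_{L'}-2)\le(n-k)(n-k-1).
\]
So $\sum(k_{L'}-1)^2\le(n-k)(n-1)$, and by Cauchy--Schwarz there are at least $k^2(n-k)/(n-1)$ such lines. Hence $k^2(n-k)\le(1+c)n^2$. The left hand side is unimodal in $k$, and the inequality fails for $k=(1+c)N$ and for $k=n-2$. Thus every line has at most $(1+c)N$ points. Consequently every point lies on at least $(1-c)N$ lines.

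We call a point of $M$ \emph{good} if it lies on at most $(1+\varepsilon)N$ lines. There are at most $(1+c)^2nN$ incidences, so at most $n(3c+c^2)/(11c)<n/2$ points are not good. Looking at the lines through one good point, we find a line with at least $N/3+2$ good points.

We make this line the line at infinity, and we let $S\subseteq K^2$ be the set of the remaining points. Then $|S|\ge(1-\varepsilon)n$. We choose the coordinates such that the good points at infinity are the directions of the level sets of $x$, of $y$, and of $x-\lambda y$ for $\lambda\in\Lambda$, where $1\in\Lambda\subseteq K^*$ and $|\Lambda|\ge N/3$. Let $A$, $B$ and $C_\lambda$ be the images of $S$ under these linear forms. Each of them has at most $(1+\varepsilon)N$ elements.

For $b\in B$ let $A_b=\{a:(a,b)\in S\}$, and let $B'$ be the set of those $b$ with $|A_b|\ge0.99N$. We have
\[
 \sum_{b\in B}\bigl((1+\varepsilon)N-|A_b|\bigr)\le(1+\varepsilon)^2n-(1-\varepsilon)n\le3.1\,\varepsilon n,
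\]
so $|B\setminus B'|\le0.031N$. As $|B|\ge|S|/|A|\ge(1-2\varepsilon)N$, it follows that $|B'|\ge0.96N$.

Next we construct the subfield. Consider
\[
 D=\{h\in K:|A\cap(A+h)|\ge0.97N\}.
\]
Since $\sum_h|A\cap(A+h)|=|A|^2$, we have $|D|\le1.04N$. For $b,b'\in B'$ and $\lambda\in\Lambda$, the sets $A_b-\lambda b$ and $A_{b'}-\lambda b'$ both lie in $C_\lambda$. So they have at least $0.97N$ common elements, which shows $\lambda(b-b')\in D$. Setting $H=B'-B'$, we get
\[
 \lambda H\subseteq D\quad\text{for all }\lambda\in\Lambda .
\]
In particular $0.96N\le|B'|\le|H|\le1.04N$, and $H$ is an additive group by lemma \ref{freiman}. The groups $H$ and $\lambda H$ have at least $2|H|-|D|>|H|/2$ common elements, so they are equal. Hence the ring $F=\{\lambda\in K:\lambda H\subseteq H\}$ contains $\Lambda$. It is finite, because multiplication by a non-zero element of $H$ maps it injectively to $H$. So $F$ is a field and $H$ is an $F$-vector space. As $|F|^2\ge n/9>|H|$, this space is one-dimensional. We put $q=|F|=|H|$.

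Let $Z$ run through the cosets of $H$. Then
\[
 \sum_Z|A\cap Z|^2=\sum_{h\in H}|A\cap(A+h)|\ge0.96\cdot0.97\,n,
\]
so some coset satisfies $|A\cap Z|\ge0.93N$. For this coset and all $b\in B'$ we get $|A_b\cap Z|\ge0.91N$. Now $B'$ lies in a coset $Z'$ of $H$, and $Z\times Z'$ is the affine part of a subplane $\Pi$ of order $q$. We have shown that $M'=M\cap\Pi$ has at least $0.87n$ points.

Finally, suppose that $M$ has a point $z\notin\Pi$. Two lines of $\Pi$ meet in $\Pi$, so at most one line through $z$ contains two points of $M'$. Hence at least $|M'|-(q+1)$ lines through $z$ contain exactly one point of $M'$. In addition, $M'$ is not collinear and spans at least $|M'|$ lines by \cite{BE}. So $M$ spans at least $1.74n-(q+1)$ lines, a contradiction.
\end{proof}

\section{The threshold for representability}

Below the exponent $2/3$, theorem \ref{stability} leaves very few possibilities.

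\begin{proposition}\label{below}
Let $0<\theta<2/3$. The proportion of representable types in $B_\theta(X)$ is $O(X^{-2/3}+X^{2\theta-4/3})$.
\end{proposition}

\begin{proof}
Let $X$ be large and let $M$ be a representable matroid with type $(\delta,\sigma)\in B_\theta(X)$. By \eqref{upper} we have $l\ge X^{2/3}$. Hence $\delta=o(l)$, so $n$ is large and $l\le(1+c)n$. As $\sigma>0$, the matroid $M$ is not a near-pencil. By theorem \ref{stability} it is a subset of a projective plane of order $q$, with $0.96\sqrt n\le q\le1.04\sqrt n$. We use the notation of lemma \ref{plane} and its proof. From $\sigma=qn+O(q^2)$ we see that $q$ lies between two constant multiples of $X^{1/3}$.

The average number of points of $M$ on a line of the plane is $\mu=(q+1)n/v\ge0.9q$. Summing over all lines of the plane and using \eqref{pairs}, we find
\[
 (t_0+t_1)(\mu-1)^2\le\sum_L(k_L-\mu)^2=n^2+qn-\frac{(q+1)^2n^2}v=\frac{qns}v\le qs .
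\]
Thus $t_0+t_1\le2s/q$. It follows that $s\le2\delta$ and $t_0+t_1=O(X^{\theta-1/3})$. By lemma \ref{plane}, the numbers $\delta,q,t_0,t_1$ determine $\sigma$. So for each $\delta$ there are only $O\bigl(X^{1/3}(1+X^{\theta-1/3})^2\bigr)$ possible values of $\sigma$.
\end{proof}

Above the exponent $2/3$ we add points to the configurations of lemma \ref{seed}. For an integer $j\ge2$ and real numbers $x,\sigma>0$ we define
\[
 \Psi_j(x,\sigma)=x^2+(j-1)\Bigl(\frac\sigma x+2x\Bigr)+\binom j2-\frac{jx}{20}.
\]

\begin{lemma}\label{strip}
Let $p$ be a large prime and let $j,\delta,\sigma$ be integers with
\[
 4\log_2p\le j\le\frac p2,\qquad 10p^2\le\sigma\le\frac{p^3}4,\qquad 0\le\Psi_j(p,\sigma)-\delta\le\frac{jp}{20}.
\]
Then $(\delta,\sigma)$ is a representable type.
\end{lemma}

\begin{proof}
We start with the matroid of lemma \ref{seed}. Let $0\le u\le j-e$ and $T\subseteq\{0,\ldots,e-1\}$. Using the special lines, we add one batch of shape $(2^{e-2},u)$ and one batch of shape $(2^i,1)$ for each $i\in T$. Then we add batches of shape $(0,1)$ until there are $j$ new points. By lemma \ref{batches}, the result has signature $\sigma$ and defect $\Delta-r$, where
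\[
 \Delta=l+(j-1)n-3j+\binom j2,\qquad r=2^{e-2}u+\binom u2+\sum_{i\in T}2^i .
\]
Passing from $u$ to $u+1$ increases $r$ by $2^{e-2}+u\le2^e$, while the sum over $T$ takes all values from $0$ to $2^e-1$. So $r$ takes all integer values from $0$ to $2^{e-2}(j-e)$, and this number is at least $(p-1)j/8$.

The bounds on $n$ and $l$ show that $\Delta$ differs from $\Psi_j(p,\sigma)+jp/20$ by at most $2p$. Hence
\[
 \frac{jp}{20}-2p\le\Delta-\delta\le\frac{jp}{10}+2p .
\]
Since $p$, and therefore $j$, is large, $\Delta-\delta$ is among the values of $r$.
\end{proof}

For fixed $j$ the lemma requires a prime in an interval of length proportional to $j$. When $\theta$ is close to $2/3$, this is too short for the known results on primes. We get around this by using several values of $j$, for which the intervals turn out to behave pairwise independently.

\begin{proposition}\label{above}
For $\theta>2/3$, almost every pair of exponent $\theta$ is a representable type.
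\end{proposition}

\begin{proof}
By proposition \ref{sixsevenths} we can assume $\theta<1$. We put
\[
 P=X^{\theta/2},\qquad J=P^3/X=P^\eta,\qquad\text{where }\eta=3-2/\theta\in(0,1).
\]
We fix an integer $R\ge2$ and let $X$ be large. For $i=1,\ldots,R$ we set $\lambda_i=i/(100R)$ and $j_i=\lfloor\lambda_iJ\rfloor$. Finally, let $h=j_1/1000$.

Let $X\le\sigma\le2X$. On $[P/2,2P]$, the derivative of $\Psi_{j_i}(\,\cdot\,,\sigma)$ lies between $P/2$ and $5P$. Moreover $\Psi_{j_i}(P/2,\sigma)<P^2$ and $\Psi_{j_i}(x,\sigma)\ge x^2$. So for each real point $(\delta,\sigma)$ of the rectangle $Q=[P^2,2P^2]\times[X,2X]$ there is a unique
\[
 x_i=x_i(\delta,\sigma)\in[P/2,3P/2]\quad\text{with}\quad\Psi_{j_i}(x_i,\sigma)=\delta .
\]
If $p$ is a prime in $[x_i,x_i+3h]$, then $0\le\Psi_{j_i}(p,\sigma)-\delta\le15Ph\le j_ip/20$. The other assumptions of lemma \ref{strip} hold because $2/3<\theta<1$. Hence an integer point of $Q$ is a representable type as soon as one of its intervals $[x_i,x_i+3h]$ contains a prime.

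We count primes with the function
\[
 w(x)=\frac{\log P}h\,\#\{p\text{ prime}:x+h<p\le x+2h\},
\]
and we regard $W_i=w(x_i)$ as a random variable on $Q$ with the uniform measure. Changing $\delta$ and $\sigma$ by at most $1$ changes $x_i$ by less than $1$. So if an integer point is not a representable type, all $W_i$ vanish on the part of $Q$ in the unit square around it. It therefore suffices to bound the probability that $\sum_iW_i=0$.

By the Brun--Titchmarsh inequality \cite{MV}, an interval $(y,y+h]$ contains at most $2h/\log h$ primes. Thus $0\le w\le3/\eta$. By the prime number theorem, $\int_a^bw(P\xi)\,d\xi$ tends to $b-a$ for any fixed $0<a<b$. Approximating by step functions, we conclude
\begin{equation}\label{weak}
 \iint w(P\xi)\,w(P\xi')\,g\;d\xi\,d\xi'\longrightarrow\iint g
 \quad\text{and}\quad
 \iint w(P\xi)\,g\;d\xi\,d\xi'\longrightarrow\iint g
\end{equation}
for every $g\in L^1([1/2,2]^2)$.

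Now we write $\sigma=Xu$, $\delta=P^2v$ and $x_i=P\xi_i$, with $(u,v)\in[1,2]^2$. The equation defining $x_i$ becomes
\[
 \xi_i^2+\lambda_i'\,\frac u{\xi_i}+a_i\xi_i+b_i=v,
\]
where the constants $(\lambda_i',a_i,b_i)$ tend to $(\lambda_i,0,0)$ as $X\to\infty$. So $\xi_i(u,v)$ converges in $C^1$ to the solution of $\xi_i^2+\lambda_iu/\xi_i=v$ in $[1/2,2]$. Let $i\ne k$. In the limit we have $\lambda_i/\xi_i\ne\lambda_k/\xi_k$ everywhere, since equality would force $\xi_i=\xi_k$ and then $\lambda_i=\lambda_k$. Hence, for given values of $\xi_i$ and $\xi_k$, the two equations form a linear system in $(u,v)$ whose determinant stays away from zero. It follows that the maps $(u,v)\mapsto(\xi_i,\xi_k)$, as well as their limit, are diffeomorphisms onto their images, with Jacobians bounded away from zero. Consequently the joint density of $(\xi_i,\xi_k)$ converges in $L^1$. As $w$ is bounded, \eqref{weak} gives
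\[
 \mathbb E\,W_i\longrightarrow1,\qquad \mathbb E\,W_iW_k\longrightarrow1\quad(i\ne k).
\]
So $\sum_iW_i$ has mean $R+o(1)$ and variance at most $9R/\eta^2+o(1)$. By Chebyshev's inequality it vanishes with probability at most $9/(\eta^2R)+o(1)$. As $R$ was arbitrary, the claim follows.
\end{proof}

We can now put the results together.

\begin{theorem}\label{main}
Let $\theta>0$.
\begin{enumerate}
\item If $\theta<1/3$, then almost no pair of exponent $\theta$ is a type.
\item If $7/20<\theta<2/3$, then almost every pair of exponent $\theta$ is a type, but almost none is a representable type.
\item If $\theta>2/3$, then almost every pair of exponent $\theta$ is a representable type.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\theta<1/3$ and large $X$, theorem \ref{nearline} applies to all pairs in $B_\theta(X)$. For each $\delta$ it leaves only $O(X^{1/3})$ values of $\sigma$, which proves (1). Part (2) follows from theorem \ref{existence} and proposition \ref{below}. Part (3) is proposition \ref{above}.
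\end{proof}

\begin{remark}
The exponents $61/120$ and $7/20$ enter only through gaps between primes. Under the Riemann hypothesis, almost all intervals $[k,k+\log^3k]$ contain a prime \cite{Se}. Corollary \ref{firstprime} then gives part (2) in the whole range $1/3<\theta<2/3$. The exponent $2/3$ does not depend on any such hypothesis.
\end{remark}

\begin{thebibliography}{EFSW}

\bibitem[BHP]{BHP} R.~C.~Baker, G.~Harman and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001), 532--562.

\bibitem[BKT]{BKT} J.~Bourgain, N.~Katz and T.~Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem[BE]{BE} N.~G.~de Bruijn and P.~Erd\H{o}s, \emph{On a combinatorial problem}, Indag. Math. 10 (1948), 421--423.

\bibitem[EFSW]{EFSW} P.~Erd\H{o}s, J.~C.~Fowler, V.~T.~S\'os and R.~M.~Wilson, \emph{On 2-designs}, J. Combin. Theory Ser. A 38 (1985), 131--142.

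\bibitem[EFU]{EFU} S.~Eterovi\'c, F.~Figueroa and G.~Urz\'ua, \emph{On the geography of line arrangements}, Adv. Geom. 22 (2022), 269--276.

\bibitem[Fr]{Fr} G.~A.~Freiman, \emph{Groups and the inverse problems of additive number theory} (Russian), in: Number-theoretic studies in the Markov spectrum and in the structural theory of set addition, Kalinin. Gos. Univ., 1973, 175--183.

\bibitem[Ji]{Ji} C.~Jia, \emph{Almost all short intervals containing prime numbers}, Acta Arith. 76 (1996), 21--84.

\bibitem[LRS]{LRS} L.~L\'opez de Medrano, F.~Rinc\'on and K.~Shaw, \emph{Chern--Schwartz--MacPherson cycles of matroids}, Proc. London Math. Soc. 120 (2020), 1--27.

\bibitem[Ma]{Ma} E.~Mannino, \emph{Chern numbers of matroids}, arXiv:2310.01956.

\bibitem[Me]{Me} K.~Metsch, \emph{Linear spaces with few lines}, Lecture Notes in Mathematics 1490, Springer, 1991.

\bibitem[MV]{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{The large sieve}, Mathematika 20 (1973), 119--134.

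\bibitem[SE]{SE} P.~Salamon and P.~Erd\H{o}s, \emph{The solution to a problem of Gr\"unbaum}, Canad. Math. Bull. 31 (1988), 129--138.

\bibitem[Se]{Se} A.~Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. 47 (1943), 87--105.

\bibitem[SK]{SK} R.~G.~Stanton and J.~G.~Kalbfleisch, \emph{The $\lambda$--$\mu$ problem: $\lambda=1$ and $\mu=3$}, Proc. Second Chapel Hill Conf. on Combinatorial Mathematics and its Applications (1970), 451--462.

\bibitem[To]{To} J.~Totten, \emph{Classification of restricted linear spaces}, Canad. J. Math. 28 (1976), 321--333.

\end{thebibliography}

\end{document}
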